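\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Stabilizing to an amalgamation by counting saddles]{Stabilizing to an amalgamation along a torus by counting saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derby-Talbot showed that if one handlebody of a Heegaard splitting meets a separating incompressible torus in $k$ annuli, then $k$ stabilizations suffice to make the splitting an amalgamation along the torus. We give a short proof. Boundary compressions produce $2k$ saddles, and cutting and pasting along the torus produces two amalgamations. Each saddle costs a stabilization in exactly one of the two, so one of them costs at most $k$.
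\end{abstract}

\maketitle

\section{Introduction}

Heegaard splittings of the two sides of a separating surface can be combined into a splitting of the whole 3-manifold, called their amalgamation \cite{Schultens93}. Not every splitting arises in this way, but every splitting does once it has been stabilized often enough. For an incompressible torus, Derby-Talbot bounded the number of stabilizations as follows.

\begin{theorem}[{\cite[Theorem 1.1]{DT07}}]
\label{Main}
Suppose that $T$ is a separating incompressible torus in a closed, orientable 3-manifold $M$, and that $V\cup_S W$ is a Heegaard splitting of $M$ for which, after an isotopy, $V\cap T$ is a union of $k$ disjoint annuli. Then some splitting obtained from $V\cup_S W$ by at most $k$ stabilizations is isotopic to an amalgamation along $T$.
\end{theorem}

The theorem applies to every strongly irreducible splitting. In \cite{DT07} it leads to the bound $4g-4$ when the splitting has genus $g$ and $T$ is a JSJ torus, and to the same bounds for splittings that differ by Dehn twists along $T$.

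The proof in \cite{DT07} begins with a criterion for amalgamation in terms of spanning disks, which gives the bound $2k$. To reach $k$, it orders the annuli by their depth in a meridian system, builds a nested family of spanning disks, and slides $k$ tubes one at a time across these disks and around the torus. A later argument \cite[Corollary 3.9]{DT09} applies to surfaces of any genus, but for $k$ essential annuli in a torus it gives $2k-1$.

Our proof needs no such criterion, nested disks or sliding of tubes. By $k$ boundary compressions, shrink $V$ to a handlebody $V_0$ that meets $T$ in disks. By $k$ more, enlarge $V$ to a handlebody $V_{2k}$ whose complement meets $T$ in disks. Now take the part of $V_0$ on one side of $T$ together with the part of $V_{2k}$ on the other. There are two ways to do this, and both give amalgamations. Each of the $2k$ boundary compressions contributes a stabilization to one of them and an isotopy to the other. We choose the cheaper one.

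Simplifying a surface in a handlebody by boundary compressions is a classical technique of Haken \cite{Haken} (see also \cite[Chapter II]{Jaco}), and stabilizing along an arc of $T$ is the basic move of \cite{DT07}. Related ideas appear in the work of Johnson, who recognizes amalgamations from the way a surface crosses a sweep-out \cite{JohnsonFlip} and bounds stabilizations by the singularities of a pair of Morse functions \cite{JohnsonStable}. What we add is the pair of cut-and-paste splittings and the count that compares them (Lemma~\ref{Saddle}).

The proof occupies Sections~\ref{Amalgamations}--\ref{MainProof}. There, as in the proof in \cite{DT07}, the annuli are essential in $T$, so that $W\cap T$ also consists of $k$ annuli. The wording of the theorem allows inessential annuli too, and Section~\ref{Inessential} is included only to cover that case.

\section{Definitions}

We work in the PL category. The 3-manifold $M$ is closed, connected and orientable, and surfaces are embedded, two-sided and in general position. A surface in a 3-manifold is \emph{incompressible} if each of its components is $\pi_1$-injective. By the loop theorem, this is equivalent to having no compressing disk. Recall that handlebodies are irreducible, and that cutting a handlebody along disks gives handlebodies.

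\begin{definition}
A \emph{Heegaard splitting} $V\cup_S W$ expresses $M$ as a union of two handlebodies that intersect in their common boundary $S$. Let $\gamma$ be a boundary parallel arc in $W$. Transferring a 1-handle with core $\gamma$ from $W$ to $V$ gives another Heegaard splitting, called a \emph{stabilization} of $V\cup_S W$. Its isotopy class does not depend on $\gamma$.
\end{definition}

\begin{definition}
\label{DefAmalgamation}
A closed surface $F$ \emph{divides} $M$ into $N_0$ and $N_1$ if $M=N_0\cup N_1$ and $N_0\cap N_1=\partial N_0=\partial N_1=F$. A Heegaard splitting is an \emph{amalgamation along $F$} if, after isotopy, its surface is obtained from $F$ by ambient 1-surgery on disjoint arcs properly embedded in $N_0$ and $N_1$. In other words, its two handlebodies are, in either order,
$$X_0\cup\overline{N_1-X_1}\qquad\text{and}\qquad X_1\cup\overline{N_0-X_0},$$
where $X_0\subset N_0$ and $X_1\subset N_1$ are disjoint collections of 1-handles attached to $F$.
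\end{definition}

Compressing along the cocores of $X_0$ and $X_1$ recovers $F$, so this is the notion used in \cite{DT07}. We allow $F$ to be disconnected only for the sake of Section~\ref{Inessential}.

\section{Amalgamations}
\label{Amalgamations}

Throughout this section $F$ divides $M$ into $N_0$ and $N_1$. We first name the isotopy that pushes a Heegaard surface across one saddle of $F$.

\begin{definition}
\label{DefSaddle}
A splitting $V'\cup_{S'}W'$ is obtained from $V\cup_S W$ by a \emph{saddle move} if $V'=V\cup B$, where $B\subset W$ can be identified with the unit ball in $\mathbb R^3$ so that
\begin{itemize}
\item $B\cap V$ is the lower hemisphere $\partial_-B$,
\item $B\cap W'$ is the upper hemisphere $\partial_+B$, and
\item $B\cap F$ is the saddle $z=x^2-y^2$.
\end{itemize}
\end{definition}

The two splittings are isotopic. The definition is symmetric: turning $B$ over shows that $W$ is obtained from $W'$ by a saddle move.

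The saddle cuts $B$ into two balls, the \emph{upper half} $z\geq x^2-y^2$ and the \emph{lower half} $z\leq x^2-y^2$. One lies in $N_0$ and the other in $N_1$. The lower half meets $\partial_-B$ in one disk and $\partial_+B$ in two. The upper half meets $\partial_-B$ in two disks and $\partial_+B$ in one. Thus the upper half is a 1-handle attached to $\partial_-B$. Its core can be drawn in the plane $x=0$, where it is parallel to an arc of $\partial_-B$.

\begin{lemma}[The Saddle Lemma]
\label{Saddle}
Let $V_i\cup_{S_i}W_i$, $0\leq i\leq n$, be Heegaard splittings of $M$, each obtained from the one before by a saddle move. Suppose that $F\cap V_0$ and $F\cap W_n$ are nonempty collections of disks. Then $V_0\cup_{S_0}W_0$ becomes an amalgamation along $F$ after at most $n/2$ stabilizations.
\end{lemma}

\begin{proof}
Write $V_i=V_{i-1}\cup B_i$, and let $p$ be the number of balls $B_i$ whose upper half lies in $N_1$. Exchanging the names of $N_0$ and $N_1$ replaces $p$ by $n-p$, so we may assume that $p\leq n/2$. Put
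$$P_i=V_0\cup(V_i\cap N_1),\qquad Q_i=\overline{M-P_i}=W_i\cup(W_0\cap N_0).$$
See Figure~\ref{fig:cut}. We show that $P_n\cup Q_n$ is a $p$-times stabilization of $P_0\cup Q_0=V_0\cup W_0$, and then that it is an amalgamation.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\fill[gray!25] (-4,0) -- (4,0) -- (4,3) -- (0,3) -- (0,1) -- (-4,1) -- cycle;
\draw[dashed] (-4,3) node[left] {$S_i$} -- (4,3);
\draw[dashed] (-4,1) node[left] {$S_0$} -- (4,1);
\draw[dashed] (0,0) -- (0,4) node[above] {$F$};
\draw[very thick] (-4,1) -- (0,1) -- (0,3) -- (4,3);
\node at (2,2) {$P_i$};
\node at (-2,2) {$Q_i$};
\node at (-2,4.3) {$N_0$};
\node at (2,4.3) {$N_1$};
\end{tikzpicture}
\caption{A schematic for $P_i$ (shaded) and $Q_i$.}
\label{fig:cut}
\end{figure}

We obtain $P_i$ from $P_{i-1}$ by attaching the ball $B_i\cap N_1$ along $\partial_-B_i\cap N_1$. If this ball is the lower half of $B_i$, then it is attached along one disk, and $P_i$ is isotopic to $P_{i-1}$. If it is the upper half, then it is a 1-handle whose core $\gamma\subset\operatorname{int}N_1$ is boundary parallel in $W_{i-1}$. Now $Q_{i-1}$ is built from $W_{i-1}$ by attaching the balls $B_j\cap N_0$ in the order $j=i-1,\dots,1$, each along the one or two disks $\partial_+B_j\cap N_0$. These disks miss $\gamma$. Before each attachment we can therefore push the disk of parallelism for $\gamma$ off them, by an isotopy supported near them. Hence $\gamma$ is boundary parallel in $Q_{i-1}$, and this step is a stabilization. By induction, $P_n\cup Q_n$ is a Heegaard splitting, isotopic to $V_0\cup W_0$ stabilized $p$ times.

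Next, $P_n$ is obtained from $N_1$ by adding $V_0\cap N_0$ and deleting $W_n\cap N_1$. Since $F$ cuts $V_0$ and $W_n$ along disks, each component of these two sets is a handlebody that meets $F$ in one or more disks. Such a handlebody consists of a collar on each of those disks, together with 1-handles. Adding and deleting the collars changes $N_1$ by an isotopy. What remains is to add 1-handles on one side of its boundary and delete 1-handles on the other, as in Definition~\ref{DefAmalgamation}.
\end{proof}

\section{Annuli in handlebodies}

The saddle moves come from boundary compressions. The following fact is standard, and we include its proof for completeness.

\begin{lemma}
\label{Compress}
Let $F$ divide $M$, and let $V\cup_S W$ be a Heegaard splitting. Suppose that $G=F\cap W$ is incompressible in $W$, has no closed component, and is not a union of disks. Then there is a saddle move after which $F\cap W'$ is $G$ cut along an essential arc. Moreover, $F\cap W'$ is incompressible in $W'$.
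\end{lemma}

\begin{proof}
Among all systems of disjoint disks that cut $W$ into balls, choose $\Delta$ so that $\Delta\cap G$ has the fewest components. Any circle of $\Delta\cap G$ bounds a disk in $G$, by incompressibility. So if $\Delta\cap G$ contains a circle, or an arc inessential in $G$, then one such circle or arc cuts off a disk of $G$ whose interior misses $\Delta$. Surger $\Delta$ along this disk, discarding the sphere that appears in the case of a circle. The new system still cuts $W$ into balls and meets $G$ in fewer components, a contradiction.

Thus $\Delta\cap G$ consists of arcs essential in $G$. It is nonempty, since otherwise $G$ would lie in a union of balls and its components would be simply connected. An arc $\alpha$ that is outermost in $\Delta$ cuts off a disk $D\subset\Delta$ with $D\cap G=\alpha$. A regular neighborhood $B$ of $D$ in $W$ is a ball as in Definition~\ref{DefSaddle}, with $D$ the part of the plane $x=0$ below the saddle. Removing $B$ from $W$ cuts $G$ along $\alpha$. Each resulting piece is $\pi_1$-injective in $G$, hence in $W$, and hence in $W'$.
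\end{proof}

In particular, if $G$ consists of disks and incompressible annuli, then the move turns one annulus into a disk.

\section{Proof of the main theorem}
\label{MainProof}

\begin{proof}[Proof of Theorem~\ref{Main} when the annuli are essential in $T$]
An incompressible torus cannot lie in $W$, so $k\geq1$. Each of $T\cap V$ and $T\cap W$ consists of $k$ annuli. These are $\pi_1$-injective in $T$ and so in $M$, and are therefore incompressible in their handlebodies.

Apply Lemma~\ref{Compress} $k$ times to $W$. Separately, apply it $k$ times to $V$, and read those moves backwards. This gives a sequence of $2k$ saddle moves
$$V_0\subset\dots\subset V_k=V\subset\dots\subset V_{2k}$$
in which $T\cap V_0$ and $T\cap W_{2k}$ each consist of $k$ disks. Since $V_0$ is isotopic to $V$, Lemma~\ref{Saddle} with $n=2k$ completes the proof.
\end{proof}

\section{Inessential annuli}
\label{Inessential}

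If some of the annuli are inessential in $T$, then $T\cap V$ or $T\cap W$ may be compressible. Compressing splits spheres off $T$, and these need not bound balls because $M$ may be reducible. We deal with them using the classical \emph{light bulb trick}: if two arcs in a 3-manifold join a boundary sphere to another boundary component and are homotopic rel endpoints, then they are isotopic rel endpoints (see \cite{HatcherWahl}).

\begin{lemma}
\label{Spheres}
Let $F$ divide $M$, and let $F'$ be the result of surgery on $F$ along a disk whose boundary also bounds a disk in $F$. Then every amalgamation along $F'$ is an amalgamation along $F$.
\end{lemma}

\begin{proof}
Name the sides $N_0'$, $N_1'$ of $F'$ so that $F$ is recovered by 1-surgery on an arc $a\subset N_1'$. This arc joins a sphere component $\Sigma$ of $F'$ to another component. Let $S$ be a Heegaard surface obtained from $F'$ by 1-surgery on collections of arcs $\tau_0\subset N_0'$ and $\tau_1\subset N_1'$. It suffices to arrange that $a$ is an arc of $\tau_1$, for then $S$ is obtained from $F$ by 1-surgery on the other arcs. The slides below can all be made to avoid the ends of $\tau_0$, so they change $S$ by isotopies.

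Let $Z$ be the component of $N_1'$ containing $a$. The exterior of $\tau_1$ in $Z$ is a handlebody, because it is a component of one side of $S$ cut along disks. Its boundary is connected, so some arc $b$ of $\tau_1$ joins $\Sigma$ to another component of $\partial Z$. Slide every other end of $\tau_1$ on $\Sigma$ across $b$, and let $Y$ be the exterior of $\tau_1-b$ in $Z$. By general position, $a$ lies in $Y$ and misses $\tau_0$.

Capping off $\Sigma\subset\partial Y$ with a ball gives a manifold $\widehat Y$ homeomorphic to the exterior of $b$ in $Y$. So $\widehat Y$ is a handlebody, and $\pi_1(\partial\widehat Y)$ maps onto $\pi_1(\widehat Y)=\pi_1(Y)$. We can therefore slide the ends of $b$ in $\partial Y$ until $b$ is homotopic to $a$ rel endpoints in $Y$. The light bulb trick then isotopes $b$ to $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main} in general]
Starting from $F=T$, we will compress $F\cap V$ and $F\cap W$ in their handlebodies. At every stage $F$ is an incompressible torus together with some number $\sigma$ of spheres. Indeed, as $F$ is incompressible in $M$, each compression is a surgery as in Lemma~\ref{Spheres}. It splits off one sphere, and the new torus is $\pi_1$-injective because it agrees with the old one outside a disk. By Lemma~\ref{Spheres}, it suffices to obtain an amalgamation along the final $F$.

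First compress $F\cap V$ until it is incompressible. Each compression replaces an annulus by two disks, so $F\cap V$ ends with $m=k+\sigma$ components. Use Lemma~\ref{Compress} to isotope $V$ so that these are all disks. Next compress $F\cap W$, which increases $\sigma$ and leaves $m$ fixed. Every component of $F$ continues to meet $V$: the torus because it is incompressible, and the spheres because we compress along curves essential in $F\cap W$. Hence $\sigma<m$ throughout. The process therefore stops, with $F\cap W$ incompressible and $m\leq k+\sigma$.

Now apply Lemma~\ref{Compress} to $W$ repeatedly. To count the moves, give a connected surface of genus $h$ with $r\geq1$ boundary circles the \emph{weight} $\max\{1,h+r-1\}$. Cutting along an essential arc does not increase total weight. Indeed, a nonseparating arc changes $(h,r)$ to $(h,r-1)$ or $(h-1,r+1)$, while a separating arc gives two pieces, neither a disk, with $h_1+h_2=h$ and $r_1+r_2=r+1$.

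Initially the components of $F\cap W$ have genus at most one and $m$ boundary circles in all, so the total weight is at most $m$. Hence there are never more than $m$ components, and the Euler characteristic never exceeds $m$. It starts at $2\sigma-m$ and rises by one with each move. So we reach a collection of disks after
$$n\leq m-(2\sigma-m)=2(m-\sigma)\leq 2k$$
saddle moves, and Lemma~\ref{Saddle} applies.
\end{proof}

\end{document}
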